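\documentclass{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\df}{\coloneqq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\cG}{\overline{\mathsf{G}}}
\newcommand{\cMV}{\overline{\mathsf{MV}}}
\newcommand{\SMV}{\mathsf{SMV}}
\newcommand{\CMV}{\mathsf{CMV}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\shift}{\mathord{\uparrow}}

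\title[Three equations for metrically complete $\ell$-groups]{Three equations for metrically complete lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbadini, Marra and Spada recently proved that metrically complete Archimedean unital lattice-ordered groups form, up to equivalence, a finitely axiomatised variety of MV-algebras with one additional operation of countably infinite arity. We give a short proof of this theorem. Our additional operation is the sum of a series, and three equations govern it: the sum is at most one half, its first term can be split off, and its tail can be doubled term by term. We also give a direct proof of their result that an infinite arity is necessary.
\end{abstract}

\keywords{Lattice-ordered group, MV-algebra, metric completeness, infinitary variety, finite equational axiomatisation, series}
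\subjclass[2020]{Primary: 06F20. Secondary: 06D35, 08A65, 18C05}

\maketitle

\tableofcontents

\section*{Introduction}

By Stone duality, zero-dimensional compact Hausdorff spaces are dual to a class of algebras defined by equations. The same is true of all compact Hausdorff spaces, provided that operations of infinite arity are admitted \cite{Duskin}. Isbell \cite{Isbell} showed that one such operation is enough, namely the series $\sum_n x_n/2^n$, and Marra and Reggio \cite{MR} found finitely many equations that govern it on top of the axioms of MV-algebras. Their algebras are the unit intervals of the metrically complete unital vector lattices.

In a lattice-ordered group one cannot divide by $2$, so Isbell's series is not available. Abbadini, Marra and Spada \cite[Thms.~4.8 and~5.11]{AMS} nevertheless proved the following theorem, announced in \cite{AMSduality}: \emph{the categories $\cG$ of metrically complete $\ell$-groups and $\cMV$ of metrically complete MV-algebras are equivalent to a variety, defined by finitely many equations, of MV-algebras with one additional operation of countably infinite arity.} Their operation takes limits. They recursively construct terms $\rho_n$ that turn any sequence into a Cauchy sequence, and impose one equation for each error bound $2^{-n}$. They then derive this infinite list from six equations, by analysing the piecewise linear functions obtained by composing $x\oplus x$ and $x\odot x$. Along the way they invoke the representation theorems of Chang and Di Nola, a theorem of Gurevich and Kokorin on ordered groups, and the representation of Archimedean unital $\ell$-groups by real functions.

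We give a shorter proof (Theorem~\ref{t:main}), which returns from limits to series. The factor $2^{-n}$ in Isbell's series serves to make the $n$th term small. This can also be done by an MV-term $\theta_n$ that retracts the unit interval onto the set of its elements $a$ with $2^{n+1}a\leq1$. We therefore take as our operation
\[
\sigma(x_1,x_2,\dots)=a_1+a_2+\cdots,\qquad\text{where }a_n\df\theta_n(x_n).
\]
Our three axioms say that
\begin{enumerate}
\item $2\sigma(x_1,x_2,\dots)\leq1$;
\item $\sigma(x_1,x_2,\dots)=a_1+\sigma(a_2,a_3,\dots)$;
\item $2\sigma(a_2,a_3,\dots)=\sigma(2a_2,2a_3,\dots)$.
\end{enumerate}
By the first, the truncated addition of the MV-algebra agrees with the group addition wherever we need it. For an infinitesimal $a$, the second reads $\sigma(a,a,\dots)=a+\sigma(a,a,\dots)$, and so $a=0$. Iterating the second and the third gives
\[
2^n\bigl(\sigma(x_1,x_2,\dots)-a_1-\dots-a_n\bigr)=\sigma(2^na_{n+1},2^na_{n+2},\dots).
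\]
The right-hand side lies between $0$ and $1$ because it is a value of $\sigma$. Hence the series converges, and $\sigma$ is its sum.

This identity supplies all the error bounds at once, so we need neither the terms $\rho_n$ nor a reduction from infinitely many axioms. Apart from the elementary arithmetic of $\ell$-groups, the proof uses two classical results, both also used in \cite{AMS}. One is Mundici's equivalence. The other is the description of the radical of an MV-algebra, which serves only to translate the word ``semisimple''. The variety we obtain is term equivalent to that of \cite{AMS} (Remark~\ref{r:comparison}).

Several ingredients are borrowed. The terms $\theta_n$ come from \cite[Def.~3.5]{AMS}. The idea of improving a bound of $\frac12$ by repeatedly shifting and doubling a sequence is that of \cite[Sec.~5]{AMS}. An axiom that splits off the first term of a series, and the elimination of infinitesimals by cancellation (a form of the Eilenberg swindle), appear for Isbell's series in \cite{MR}. Testing completeness on positive series is the familiar Riesz--Fischer criterion for normed lattices; monotone Cauchy sequences play a similar r\^ole for compact ordered spaces in \cite{HNN,AbbOrdered}. What we add is the operation $\sigma$, its three axioms, and the resulting proof.

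It is also shown in \cite[Sec.~7]{AMS} that $\cG$ is equivalent neither to an elementary class of finitary structures nor to a class of finitary algebras closed under isomorphisms, subalgebras and products. The proof there combines the duality of \cite{AMSduality} with a theorem of Lieberman, Rosick\'y and Vasey \cite{LRV}, of which Abbadini \cite{AbbConcrete} has given a topological proof. In Section~\ref{s:negative} we replace both ingredients by a short connectedness argument.

\section{Preliminaries on \texorpdfstring{$\ell$}{l}-groups and MV-algebras}

We write $\N\df\{1,2,\dots\}$. All lattice-ordered groups (\emph{$\ell$-groups}) are Abelian; this loses nothing, as Archimedean ones are automatically so \cite[Thm.~11.1.3]{BKW}. We set $g^+\df g\vee0$, $g^-\df(-g)\vee0$ and $\abs g\df g\vee(-g)$. The following elementary facts \cite[Ch.~1]{BKW} are used without comment: the lattice is distributive; $g=g^+-g^-$; $0\leq g^\pm\leq\abs g$; $\abs{g+h}\leq\abs g+\abs h$; and, for $n\in\N$,
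\[
n(g\vee h)=ng\vee nh,\qquad ng\leq nh\iff g\leq h.
\]

A \emph{unital} $\ell$-group has a distinguished element $1\geq0$ such that each element lies below a multiple of $1$. We abbreviate $p1$ to $p$. Morphisms preserve the group structure, the lattice structure and $1$. An element $a\geq0$ is \emph{infinitesimal} if $na\leq1$ for all $n\in\N$, and a unital $\ell$-group is \emph{Archimedean} if $0$ is its only infinitesimal. This agrees with the usual definition, which allows an arbitrary bound $b$ in place of $1$: if $b\leq k\in\N$, then $nka\leq b$ implies $na\leq1$.

MV-algebras form a variety in the language $\{\oplus,\neg,0\}$, defined by finitely many equations \cite[Ch.~1]{CDM}. For a unital $\ell$-group $G$, the interval $\Gamma(G)\df\{a\in G\mid0\leq a\leq1\}$ is an MV-algebra under
\[
a\oplus b\df(a+b)\wedge1,\qquad\neg a\df1-a.
\]
The lattice operations that $\Gamma(G)$ inherits from $G$ are given by MV-terms. So are
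\[
a\odot b=(a+b-1)^+,\qquad a\ominus b=(a-b)^+,\qquad [n]a\df\underbrace{a\oplus\dots\oplus a}_{n\text{ times}}=na\wedge1.
\]

\begin{theorem}[{Mundici \cite[Thm.~3.9]{Mundici}}]\label{t:mundici}
The functor $\Gamma$, acting on morphisms by restriction, is an equivalence from the category of unital $\ell$-groups to the category of MV-algebras.
\end{theorem}

Accordingly, we write every MV-algebra as $\Gamma(G)$ and compute in $G$.

\begin{lemma}\label{l:semisimple}
The MV-algebra $\Gamma(G)$ is semisimple if and only if $G$ is Archimedean.
\end{lemma}
\begin{proof}
An MV-algebra is semisimple when its radical is $\{0\}$. By \cite[Prop.~3.6.4]{CDM}, the radical consists of the elements $a$ with $[n]a\leq\neg a$ for all $n\in\N$. If $na\leq1$, then $[n]a\leq\neg a$ says that $(n+1)a\leq1$. By induction, the radical of $\Gamma(G)$ is therefore the set of infinitesimals of $G$.
\end{proof}

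\section{Metrically complete \texorpdfstring{$\ell$}{l}-groups and MV-algebras}

For an element $g$ of a unital $\ell$-group $G$, set
\[
\norm g\df\inf\Bigl\{\frac pq\Bigm| p\in\N\cup\{0\},\ q\in\N,\ q\abs g\leq p\Bigr\}.
\]
It is immediate that $\norm{\cdot}$ is subadditive, that $\abs g\leq\abs h$ implies $\norm g\leq\norm h$, and that morphisms do not increase $\norm{\cdot}$. Thus $\norm{g-h}$ is a pseudometric, for which the group operations and all morphisms are continuous. For $m\in\N$ we have
\begin{equation}\label{e:norm}
\norm g<\frac1m\implies m\abs g\leq1\implies\norm g\leq\frac1m.
\end{equation}
Indeed, if $q\abs g\leq p$ and $mp<q$, then $qm\abs g\leq q$; the second implication holds by definition. In particular, the pseudometric is a metric exactly when $G$ is Archimedean. In that case \emph{non-strict inequalities pass to limits}: if $g_n\geq0$ and $g_n\to g$, then $g^-\leq\abs{g_n-g}$ for all $n$, so that $g^-=0$.

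\begin{definition}
A \emph{metrically complete $\ell$-group} is a unital $\ell$-group that is Archimedean and complete in this metric. An MV-algebra $\Gamma(G)$ is \emph{metrically complete} if it is semisimple and complete in the metric inherited from $G$. These objects determine full subcategories $\cG$ and $\cMV$ of the categories of unital $\ell$-groups and of MV-algebras, respectively.
\end{definition}

\section{Small sequences}

\begin{notation}
For a sequence $\bm a=(a_1,a_2,\dots)$ in an $\ell$-group, we put $\shift\bm a\df(a_2,a_3,\dots)$ and $2\bm a\df(2a_1,2a_2,\dots)$.
\end{notation}

\begin{definition}[Small sequence]
A sequence $\bm a$ in $\Gamma(G)$ is \emph{small} if $2^{n+1}a_n\leq1$ for every $n\in\N$.
\end{definition}

If $\bm a$ is small, then so are $\shift\bm a$ and $2\shift\bm a$. Moreover, $2^{n+1}(a_1+\dots+a_n)\leq2^{n-1}+\dots+1\leq2^n$, whence
\begin{equation}\label{e:partial}
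0\leq2(a_1+\dots+a_n)\leq1.
\end{equation}

\begin{lemma}\label{l:complete}
For an Archimedean unital $\ell$-group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is complete.
\item $\Gamma(G)$ is complete.
\item For every small sequence $\bm a$, the series $\sum_na_n$ converges in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)$\Rightarrow$(2). Since inequalities pass to limits, $\Gamma(G)$ is closed in $G$.

(2)$\Rightarrow$(3). The partial sums lie in $\Gamma(G)$ by \eqref{e:partial}, and they form a Cauchy sequence because $\norm{a_n}\leq2^{-n-1}$.

(3)$\Rightarrow$(1). A Cauchy sequence has a subsequence $\bm g$ whose differences $d_n\df g_{n+1}-g_n$ satisfy $\norm{d_n}<2^{-n-1}$. By \eqref{e:norm}, the sequences $(d_n^+)_n$ and $(d_n^-)_n$ are small. Hence $\bm g$ converges to $g_1+\sum_nd_n^+-\sum_nd_n^-$, and so does the original sequence.
\end{proof}

\begin{definition}[{\cite[Def.~3.5]{AMS}}]
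For $n\in\N$, let $\theta_n$ be the MV-term
\[
\theta_n(x)\df x\wedge\neg\bigl([2^{n+1}-1]x\bigr).
\]
We put $\theta(\bm x)\df(\theta_1(x_1),\theta_2(x_2),\dots)$.
\end{definition}

The next lemma corresponds to \cite[Lem.~3.6]{AMS}; we prove it by a direct computation.

\begin{lemma}\label{l:theta}
For every sequence $\bm x$ in $\Gamma(G)$, the sequence $\theta(\bm x)$ is small. If $\bm x$ is small, then $\theta(\bm x)=\bm x$.
\end{lemma}
\begin{proof}
Fix $n$, and put $m\df2^{n+1}$, $x\df x_n$ and $t\df x\wedge(1-(m-1)x)$. By distributivity, $\theta_n(x)=x\wedge(1-(m-1)x)^+=t^+$. Now
\[
mt=(m-1)t+t\leq(m-1)x+\bigl(1-(m-1)x\bigr)=1,
\]
so $m\theta_n(x)=(mt)^+\leq1$. If $mx\leq1$, then $t=x$, and so $\theta_n(x)=x$.
\end{proof}

\section{The infinitary variety \texorpdfstring{$\SMV$}{SMV}, and its equivalence with metrically complete \texorpdfstring{$\ell$}{l}-groups}

\begin{definition}[The variety $\SMV$]\label{d:SMV}
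An \emph{$\SMV$-algebra} (``S'' for ``series'') is an MV-algebra with an operation $\sigma$ of countably infinite arity that satisfies
\begin{align}
\sigma(\bm x)\odot\sigma(\bm x)&=0,\tag{S1}\label{S1}\\
\sigma(\bm x)&=\theta_1(x_1)\oplus\sigma\bigl(\theta_2(x_2),\theta_3(x_3),\dots\bigr),\tag{S2}\label{S2}\\
[2]\sigma\bigl(\theta_2(x_2),\theta_3(x_3),\dots\bigr)&=\sigma\bigl([2]\theta_2(x_2),[2]\theta_3(x_3),\dots\bigr).\tag{S3}\label{S3}
\end{align}
We write $\SMV$ for the category of these algebras and their homomorphisms.
\end{definition}

Each axiom is a single equation between infinitary terms, in the same sense as each of the six axioms (B1)--(B6) of \cite{AMS}. We first rewrite the axioms in the group.

\begin{lemma}\label{l:translate}
A map $\sigma\colon\Gamma(G)^\N\to\Gamma(G)$ satisfies \eqref{S1}--\eqref{S3} if and only if, for every $\bm x\in\Gamma(G)^\N$ and for $\bm a\df\theta(\bm x)$,
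\begin{align}
2\sigma(\bm x)&\leq1,\tag{S1$'$}\label{T1}\\
\sigma(\bm x)&=a_1+\sigma(\shift\bm a),\tag{S2$'$}\label{T2}\\
2\sigma(\shift\bm a)&=\sigma(2\shift\bm a).\tag{S3$'$}\label{T3}
\end{align}
\end{lemma}
\begin{proof}
Since $u\odot u=(2u-1)^+$, \eqref{S1} is equivalent to \eqref{T1}. Assume that these hold. If each of $u,v$ is a value of $\sigma$ or a term of the small sequence $\bm a$, then $2u\leq1$ and $2v\leq1$. Hence $u+v\leq1$, that is, $u\oplus v=u+v$. This turns \eqref{S2} and \eqref{S3} into \eqref{T2} and \eqref{T3}.
\end{proof}

\begin{proposition}\label{p:existence}
If $G$ is a metrically complete $\ell$-group, then
\begin{equation}\label{e:sigma}
\sigma(\bm x)=\sum_{n=1}^\infty\theta_n(x_n)
\end{equation}
defines an operation on $\Gamma(G)$ that satisfies \eqref{S1}--\eqref{S3}.
\end{proposition}
\begin{proof}
The series converges by Lemmas~\ref{l:theta} and~\ref{l:complete}. Passing to the limit in \eqref{e:partial} gives $\sigma(\bm x)\in\Gamma(G)$ and \eqref{T1}. Let $\bm a\df\theta(\bm x)$. By Lemma~\ref{l:theta}, $\sigma$ is the ordinary sum on the small sequences $\shift\bm a$ and $2\shift\bm a$. So \eqref{T2} and \eqref{T3} are the identities
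\[
\sum_{n\geq1}a_n=a_1+\sum_{n\geq2}a_n\qquad\text{and}\qquad2\sum_{n\geq2}a_n=\sum_{n\geq2}2a_n.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:uniqueness}
Let $G$ be a unital $\ell$-group, and let $\sigma$ be an operation on $\Gamma(G)$ that satisfies \eqref{S1}--\eqref{S3}. Then $G$ is metrically complete, and $\sigma$ is given by \eqref{e:sigma}.
\end{proposition}
\begin{proof}
If $a$ is infinitesimal, then $(a,a,\dots)$ is small, hence fixed by $\theta$. By \eqref{T2},
\[
\sigma(a,a,\dots)=a+\sigma(a,a,\dots),
\]
so $a=0$. Thus $G$ is Archimedean.

Let $\bm x$ be any sequence in $\Gamma(G)$, and let $\bm a\df\theta(\bm x)$. We claim that, for all $n\in\N$,
\begin{equation}\label{e:remainder}
2^n\bigl(\sigma(\bm x)-a_1-\dots-a_n\bigr)=\sigma(2^na_{n+1},2^na_{n+2},\dots).
\end{equation}
For $n=1$, this is \eqref{T2} followed by \eqref{T3}. Suppose that it holds for $n$. The sequence $\bm b\df(2^na_{n+1},2^na_{n+2},\dots)$ is small, hence fixed by $\theta$. Using the inductive hypothesis, and then the case $n=1$ for $\bm b$, we get
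\[
2^{n+1}\bigl(\sigma(\bm x)-a_1-\dots-a_{n+1}\bigr)=2\bigl(\sigma(\bm b)-b_1\bigr)=\sigma(2\shift\bm b).
\]
This is \eqref{e:remainder} for $n+1$.

The right-hand side of \eqref{e:remainder} belongs to $\Gamma(G)$, so $\norm{\sigma(\bm x)-a_1-\dots-a_n}\leq2^{-n}$ by \eqref{e:norm}. This proves \eqref{e:sigma}. In particular, $\sum_nx_n$ converges whenever $\bm x$ is small, and $G$ is complete by Lemma~\ref{l:complete}.
\end{proof}

\begin{theorem}\label{t:main}
Forgetting $\sigma$ is an isomorphism of categories from $\SMV$ onto $\cMV$, and $\Gamma$ restricts to an equivalence from $\cG$ to $\cMV$:
\[
\SMV\cong\cMV\simeq\cG.
\]
Thus $\cG$ and $\cMV$ are equivalent to a variety defined by finitely many equations, whose language consists of the MV-operations and one operation of countably infinite arity.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:semisimple} and~\ref{l:complete}, $G$ is metrically complete if and only if $\Gamma(G)$ is. Hence the equivalence of Theorem~\ref{t:mundici} restricts to $\cG\simeq\cMV$. By Propositions~\ref{p:existence} and~\ref{p:uniqueness}, forgetting $\sigma$ is a functor $\SMV\to\cMV$ that is bijective on objects, and it is plainly faithful. To see that it is full, let $f\colon\Gamma(G)\to\Gamma(H)$ be a morphism of $\cMV$. Then $f$ commutes with each MV-term $\theta_n$. By Theorem~\ref{t:mundici}, it extends to a morphism $G\to H$, which is additive and continuous. So $f$ preserves the operation \eqref{e:sigma}.
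\end{proof}

\begin{remark}\label{r:comparison}
We compare $\SMV$ with the variety $\CMV$ of \cite{AMS}; nothing else in this paper depends on the comparison. The algebras of $\CMV$ are the metrically complete MV-algebras with the operation $\gamma(\bm x)=\lim_nr_n$. Here $r_n=\rho_n(x_1,\dots,x_n)$ are MV-terms with $r_1=x_1$ and $2^{n+1}\abs{r_{n+1}-r_n}\leq1$, and $\bm r=\bm x$ whenever $\bm x$ itself obeys these bounds \cite[Secs.~3 and~4]{AMS}. Consequently,
\begin{align*}
\sigma(\bm x)&=\gamma\bigl(0,\ \theta_1(x_1),\ \theta_1(x_1)\oplus\theta_2(x_2),\ \dots\bigr),\\
\gamma(\bm x)&=x_1+p-q=\bigl(x_1\oplus(p\ominus q)\bigr)\ominus(q\ominus p),
\end{align*}
where $p\df\sigma\bigl((r_{n+1}\ominus r_n)_n\bigr)$ and $q\df\sigma\bigl((r_n\ominus r_{n+1})_n\bigr)$. The two varieties are therefore term equivalent. In particular, the description of the free algebras in \cite[Sec.~6]{AMS} applies to $\SMV$ as well.
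\end{remark}

\section{Metrically complete \texorpdfstring{$\ell$}{l}-groups have no finitary axiomatisation}\label{s:negative}

Say that a functor $F$ with values in $\Set$ \emph{identifies at finite stages} if the following holds. Whenever $X$ is a colimit of a chain $X_1\to X_2\to\cdots$, two elements of $F(X_1)$ with the same image in $F(X)$ have the same image in some $F(X_n)$. Every functor to $\Set$ that preserves directed colimits has this property.

\begin{theorem}\label{t:not-faithful}
A functor $F\colon\cG\to\Set$ that identifies at finite stages is not faithful.
\end{theorem}
\begin{proof}
For a compact interval $J$, let $C(J)$ be the metrically complete $\ell$-group of continuous functions $J\to\R$; its norm is the supremum norm. For any $J$, we write $c\colon\R\to C(J)$ for the inclusion of the constants, and $e_s\colon C(J)\to\R$ for evaluation at $s\in J$.

Fix $t\in[0,1]$ and put $J_n\df[0,1]\cap[t-\frac1n,t+\frac1n]$, so that $J_1=[0,1]$. We claim that the maps $e_t$ exhibit $\R$ as the colimit in $\cG$ of the chain of restrictions $C(J_1)\to C(J_2)\to\cdots$. Given a cocone $h_n\colon C(J_n)\to H$, the morphism $h\df h_n\circ c$ does not depend on $n$. For $f\in C(J_n)$ and $m\geq n$,
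\[
\norm{h_n(f)-h(f(t))}=\norm{h_m(f|_{J_m}-f(t))}\leq\sup_{s\in J_m}\abs{f(s)-f(t)}.
\]
Letting $m\to\infty$ gives $h_n=h\circ e_t$. The factorisation is unique because $e_t$ is onto, and the claim follows.

Now let $v\in F(C([0,1]))$, and put $\varphi(s)\df F(e_s)(v)$ for $s\in[0,1]$. With $t$ as above, let $w\df F(c)(\varphi(t))\in F(C([0,1]))$. Then $F(e_s)(w)=\varphi(t)$ for all $s$. In particular, $v$ and $w$ have the same image under $F(e_t)$, and hence the same image in some $F(C(J_n))$. For $s\in J_n$, the map $e_s$ factors through $C(J_n)$, so $\varphi(s)=F(e_s)(w)=\varphi(t)$.

Thus $\varphi$ is locally constant on $[0,1]$, and therefore constant. As $v$ was arbitrary, $F(e_0)=F(e_1)$, whereas $e_0\neq e_1$.
\end{proof}

We recover \cite[Cors.~7.6 and~7.7]{AMS}. The ultraproduct argument below is the easy part of a theorem of Richter \cite{Richter}. The deduction of (2) from (1) is the one in \cite{AMS}, and goes back to Banaschewski \cite{Banaschewski}.

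\begin{corollary}
Neither $\cG$ nor $\cMV$ is equivalent to a category $\mathsf K$ of either of the following kinds, with all homomorphisms as morphisms:
\begin{enumerate}
\item an elementary class of structures in a finitary language;
\item a class of finitary algebras closed under isomorphisms, subalgebras and products.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{t:main}, it is enough to consider $\cG$.

(1). The underlying-set functor of $\mathsf K$ is faithful, so by Theorem~\ref{t:not-faithful} it suffices to show that it identifies at finite stages. Let $A$ be a colimit in $\mathsf K$ of a chain with maps $f_{nm}\colon A_n\to A_m$, and let $v,w\in A_1$ have the same image in $A$. The ultraproduct $P$ of the $A_m$ over a non-principal ultrafilter on $\N$ lies in $\mathsf K$ by {\L}o\'s's theorem. The homomorphisms $A_n\to P$ that send $a$ to the class of $(f_{nm}(a))_{m\geq n}$ form a cocone, which factors through $A$. So $v$ and $w$ have the same image in $P$, and hence in some $A_m$.

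(2). In a variety, finitary or not, every internal equivalence relation is a congruence, and so it is the kernel pair of its quotient map. If $\mathsf K\simeq\cG$, then by Theorem~\ref{t:main} every internal equivalence relation in $\mathsf K$ is a kernel pair too. A congruence $R$ on $A\in\mathsf K$ is a subalgebra of $A\times A$, and is an internal equivalence relation in $\mathsf K$. It is therefore the kernel of some homomorphism $A\to B$ with $B\in\mathsf K$. Then $A/R$ embeds in $B$, and so lies in $\mathsf K$. By Birkhoff's variety theorem, $\mathsf K$ is an equational class, contrary to (1).
\end{proof}

\end{document}
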